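\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\jump}{\operatorname{jump}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

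\title{On the real deformations of diagonal representations of knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine at which diagonal representations of a knot group the Alexander polynomial and the Levine--Tristram signature force the existence of irreducible deformations in $\SU(2)$, or in $\SL(2,\R)$. For both groups this happens exactly where the signature jumps. In particular, a multiple root of the Alexander polynomial on the unit circle need not give rise to any such deformation, which answers a question of Frohman and Klassen in the negative. Furthermore, the group of every knot with non-zero signature has an irreducible representation into $\SL(2,\R)$.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the representations of a knot group into the two real forms of $\SL(2,\C)$ which lie close to a diagonal representation. Let $K$ be a knot in an integer homology sphere, let $\Gamma$ be its group and let $h\colon\Gamma\to\Z$ be the abelianization. For $\theta\in\R$ we put
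\[
D_\theta=\diag(e^{i\theta},e^{-i\theta}),\qquad \rho_\theta(\gamma)=D_\theta^{h(\gamma)},\qquad \omega=e^{2i\theta}.
\]
The representation $\rho_\theta$ takes its values both in $\SU(2)$ and in $\SU(1,1)\cong\SL(2,\R)$. If $G$ is one of these groups, we call $\rho_\theta$ \emph{$G$-deformable} if it is a limit in $\Hom(\Gamma,G)$ of representations which are irreducible over $\C$. We assume that $0<\theta<\pi$, so that $\rho_\theta$ is not central.

It is classical that $\rho_\theta$ can be deformable only if $\omega$ is a root of the Alexander polynomial $\Delta_K$. C.~Frohman and E.~Klassen \cite{FK} proved the converse for simple roots (see also \cite{HPS}), and asked whether the $\SU(2)$ result remains true for multiple roots (see the introduction of \cite{Herald}). The known partial answer involves the Levine--Tristram signature $\sigma_K(\theta)$ at $\omega$, and its half-jump
\[
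\jump_K(\theta)=\tfrac12\big(\sigma_K(\theta+0)-\sigma_K(\theta-0)\big).
\]
This integer is non-zero at every root of odd multiplicity, and also at some roots of even multiplicity. C.~Herald \cite{Herald}, and M.~Heusener and J.~Kroll \cite{HK}, showed that $\rho_\theta$ is $\SU(2)$-deformable if $\jump_K(\theta)\neq0$. To our knowledge the question has remained open at the other roots.

Less is known for $\SL(2,\R)$, since the global counting arguments rely on compactness. N.~Dunfield and J.~Rasmussen \cite{DR} obtained the analogous theorem for small knots in $S^3$. Recently Y.~Liu \cite{Liu} obtained it for all knots in $S^3$, but only at roots of odd multiplicity. Our first result removes these restrictions.

\begin{thm}\label{thm:main1}
Let $K$ be a knot in an integer homology sphere, and suppose that $\jump_K(\theta)\neq0$. Then $\rho_\theta$ is the endpoint of an analytic arc of irreducible representations into $\SU(1,1)\cong\SL(2,\R)$.
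\end{thm}

The proof treats both real forms at once, and so it also recovers the theorem of \cite{Herald,HK}. Our second result says that neither theorem can be improved: no other root is deformable on account of the Alexander polynomial and the signature alone.

\begin{thm}\label{thm:main2}
For every knot $K$ in an integer homology sphere there is a knot $K'\subset S^3$, with $\Delta_{K'}=\Delta_K$ and $\jump_{K'}=\jump_K$, such that for every $\theta\in(0,\pi)$ the following are equivalent:
\begin{enumerate}
\item the representation $\rho_\theta$ of the group of $K'$ is $\SU(2)$-deformable;
\item it is $\SU(1,1)$-deformable;
\item $\jump_K(\theta)\neq0$.
\end{enumerate}
\end{thm}

Applied to the square knot, the construction settles the question of Frohman and Klassen (see Subsection~\ref{sec:square}).

\begin{cor}\label{cor:FK}
There is a knot of genus two in $S^3$, with Alexander polynomial $(t^2-t+1)^2$, for which no $\rho_\theta$ with $0<\theta<\pi$ is a limit of irreducible representations into $\SU(2)$ or into $\SU(1,1)$.
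\end{cor}

It is an open question, attributed to Dunfield in \cite[Section~2]{Liu}, whether the group of every non-trivial knot has an irreducible representation into $\SL(2,\R)$. Liu proved this when the signature is congruent to $2$ modulo $4$. As $\sigma_K(\theta)$ vanishes for small $\theta$, Theorem~\ref{thm:main1} gives the following.

\begin{cor}
If $\sigma_K(\theta)\neq0$ for some $\theta$ with $\Delta_K(\omega)\neq0$, and in particular if the signature of $K$ is non-zero, then $\Gamma$ has irreducible representations into $\SL(2,\R)$.
\end{cor}

When the jump is as large as the multiplicity allows, we can also control the longitude. For simple roots the next statement is due to Herald and X.~Zhang \cite{HZ}, following M.~Culler and Dunfield \cite{CD}.

\begin{thm}\label{thm:main3}
Let $K\subset S^3$ be a knot. Suppose that $\omega$ is a root of $\Delta_K$ of multiplicity $m\geq1$ and that $|\jump_K(\theta)|=m$. Then, for every rational $r\neq0$ close enough to $0$, the group $\pi_1(S^3_r(K))$ has an irreducible representation into $\SL(2,\R)$ which lifts to the universal cover, and it is left-orderable.
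\end{thm}

Our setting resembles the one in which L.~Ben Abdelghani and M.~Heusener \cite{BAH} describe the $\SL(n,\C)$ representation variety at a diagonal representation. They split the cohomology into weight spaces for the diagonal torus, pass to a slice invariant under this torus, and show that for simple roots everything is decided by a quadratic obstruction, the cup product with $h$. We work in the same kind of slice, written in the coordinates given by a Seifert surface. At a multiple root the role of that cup product is played by a Hermitian form, and the quadratic obstruction no longer decides everything. We show that the jump of the signature is a topological obstruction to the absence of solutions. When it vanishes, we use the cubic term of the equation, which can be changed by tying string links into the bands of the surface.

Some devices are borrowed from elsewhere. The auxiliary parameter in Section~\ref{sec:jump} is the one used to deduce Liapunov's center theorem from Hopf bifurcation \cite{Schmidt,AY}. The redundant equation which forces it to vanish comes from the boundary torus, as in Thurston's dimension estimate \cite[Chapter~5]{Thurston}. For abstract bifurcation problems, the principle that a change of index is what forces a bifurcation, and that otherwise a suitable non-linear term prevents it, goes back to P.~Rabinowitz \cite{Rabinowitz} and J.~Ize \cite{Ize}.

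\medskip
\paragraph{Plan of the article.} Section~\ref{sec:notations} fixes the notations and collects the facts about Seifert matrices and string links that we need. In Section~\ref{sec:diagonal} we reduce the deformation problem to a single equivariant equation. Theorems~\ref{thm:main1} and~\ref{thm:main3} are proved in Section~\ref{sec:jump}, and Theorem~\ref{thm:main2} in Section~\ref{sec:nojump}. Section~\ref{sec:examples} contains examples.

\section{Notations and background results}\label{sec:notations}

In Subsection~\ref{sec:groups} we choose common coordinates for the two real forms. Subsections~\ref{sec:seifert} and~\ref{sec:signature} deal with Seifert surfaces and the signature. Subsection~\ref{sec:string}, on string links, is not used before Section~\ref{sec:nojump}. We write $w^*$ for the conjugate transpose of $w$.

\subsection{The two real forms}\label{sec:groups}
For $\kappa=\pm1$ let
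\[
G=G_\kappa=\Big\{\begin{pmatrix}\alpha&\beta\\ \kappa\bar\beta&\bar\alpha\end{pmatrix}\ \Big|\ |\alpha|^2-\kappa|\beta|^2=1\Big\},
\]
so that $G_{1}=\SU(1,1)$ and $G_{-1}=\SU(2)$. The Lie algebra $\g$ consists of the matrices
$X(d,u)=\big(\begin{smallmatrix} id&u\\ \kappa\bar u&-id\end{smallmatrix}\big)$ with $d\in\R$ and $u\in\C$. We have
\begin{equation}\label{eq:bracket}
[X(d,u),X(d',u')]=X\big(2\kappa\im(u\bar u'),\,2i(du'-d'u)\big),\qquad \Ad_{D_\theta}X(d,u)=X(d,\omega u).
\end{equation}
We identify $\g^n$ with $\R^n\times\C^n$. The diagonal torus $\T\subset G$ acts trivially on $\R^n$, and on $\C^n$ by multiplication by the unit complex numbers.

Entrywise complex conjugation, followed by multiplication by the character $(-1)^h$, is a homeomorphism of $\Hom(\Gamma,G)$ which exchanges $\rho_\theta$ and $\rho_{\pi-\theta}$. Hence one of them is $G$-deformable if and only if the other is.

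\subsection{Seifert surfaces}\label{sec:seifert}
Let $F$ be a Seifert surface of $K$ of genus $n/2\geq1$. We choose free generators $x_1,\dots,x_n$ of $\pi_1(F)$ such that the boundary of $F$ is
\[
\lambda=[x_1,x_2]\cdots[x_{n-1},x_n].
\]
Let $Y$ be the exterior of $K$ cut open along $F$, and let $\Pi=\pi_1(Y)$, based on the annulus which joins the two copies of $F$ in $\partial Y$. These copies give homomorphisms $\iota_\pm\colon\pi_1(F)\to\Pi$ with
\begin{equation}\label{eq:boundary}
\iota_+(\lambda)=\iota_-(\lambda).
\end{equation}
By van Kampen's theorem, $\Gamma$ is obtained from $\Pi$ by adding a meridian $\mu$ and the relations
\begin{equation}\label{eq:presentation}
\iota_+(x_j)=\mu\,\iota_-(x_j)\,\mu^{-1},\qquad j=1,\dots,n.
\end{equation}
We take $h(\mu)=1$, and $h$ vanishes on $\Pi$. By Alexander duality $H_2(Y)=0$ and $H_1(Y)\cong\Z^n$. Let $y_1,\dots,y_n\in\Pi$ represent the basis dual to the $x_j$ for the linking number. In $H_1(Y)$ we have
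\[
\iota_+(x_j)=\sum_kV_{jk}y_k,\qquad \iota_-(x_j)=\sum_kV_{kj}y_k,
\]
where $V$ is the Seifert matrix. After exchanging the two sides of $F$ if necessary,
\[
V-V^\top=J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\oplus\dots\oplus\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Any integer matrix $V$ with $V-V^\top$ unimodular is congruent to one with $V-V^\top=J$. We call all these matrices Seifert matrices, and normalize them in this way.

For every real antisymmetric matrix $B$, the matrix $iB$ is Hermitian and
\begin{equation}\label{eq:hermitian}
w^*(iB)w=2\sum_{j<k}B_{jk}\im(w_j\bar w_k).
\end{equation}
We put $S=iJ$.

\subsection{The signature}\label{sec:signature}
The Alexander polynomial is $\Delta(t)=\det(V-tV^\top)$, taken up to a factor $\pm t^k$. The Levine--Tristram signature $\sigma(\theta)$ is the signature of the Hermitian matrix
\[
H(\theta)=(1-\bar\omega)V+(1-\omega)V^\top=(1-\bar\omega)(V-\omega V^\top).
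\]
Since $H(\theta)=2\theta S+O(\theta^2)$, it vanishes for small $\theta>0$. Moreover $\sigma(\pi-\theta)=\sigma(\theta)$. We put $N_\theta=\Ker H(\theta)$, and let $m(\theta)$ be the multiplicity of $\omega$ as a root of $\Delta$. The root $\omega$ is called \emph{semisimple} if $\dim N_\theta=m(\theta)$.

\begin{lemma}\label{lem:signature}
Let $0<\theta<\pi$.
\begin{enumerate}
\item For $w\in N_\theta$ we have $H'(\theta)w=-2Sw$.
\item If $\omega$ is a semisimple root, then the Hermitian form $S$ is non-degenerate on $N_\theta$, and $\jump(\theta)=-\sign(S|_{N_\theta})$.
\item We have $|\jump(\theta)|\leq\dim N_\theta\leq m(\theta)$. If $|\jump(\theta)|=m(\theta)\geq1$, then $S$ is definite on $N_\theta$.
\item The sum of the spaces $N_\theta$, $0<\theta<\pi$, is direct. Moreover $N_{\pi-\theta}=\overline{N_\theta}$ and $N_{\pi/2}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H'(\theta)=2i(\bar\omega V-\omega V^\top)$, and $Vw=\omega V^\top w$ for $w\in N_\theta$. This gives (1).

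By Rellich's theorem \cite[Chapter~II, \S6]{Kato}, the eigenvalues of $H$ can be chosen analytic near $\theta$. Exactly $\dim N_\theta$ of them vanish at $\theta$, and their derivatives are the eigenvalues of the form $H'(\theta)$ restricted to $N_\theta$. The sum of their orders of vanishing is $m(\theta)$. The sum of the signs of the leading coefficients of those of odd order is $\jump(\theta)$. Together with (1), this proves (2) and (3).

Since $V-\omega V^\top=(1-\omega)V+\omega J$, the space $N_\theta$ is the eigenspace of the real matrix $J^{-1}V$ for the eigenvalue $\omega/(\omega-1)$. Finally $\Delta(-1)$ is odd. This proves (4).
\end{proof}

\subsection{String links}\label{sec:string}
Let $\F$ be the free group on $y_1,\dots,y_n$. We write $\gamma_k$ for the terms of the lower central series of a group, starting from $\gamma_1$. Thus $\gamma_k\F/\gamma_{k+1}\F$ is the part of degree $k$ of the free Lie ring on the $y_j$.

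Let $L\subset D^2\times[0,1]$ be a framed string link with $n$ components. By Stallings' theorem \cite{Stallings}, the meridians $y_j$ at the bottom identify $\F/\gamma_4\F$ with the corresponding quotient of the group of $L$. Hence the framed longitudes define elements $l_j(L)\in\F/\gamma_4\F$. Their abelianizations are the rows of the linking matrix of $L$, which can be any symmetric integer matrix. We will use the following case of the realization theorem for Milnor invariants.

\begin{thm}[Habegger--Lin \cite{HL}]\label{thm:HL}
If $\ell_1,\dots,\ell_n\in\gamma_3\F/\gamma_4\F$ satisfy $\sum_j[y_j,\ell_j]=0$ in $\gamma_4\F/\gamma_5\F$, then there is a framed string link $M$ with $l_j(M)=\ell_j$ for all $j$.
\end{thm}

The meridians at the top of such an $M$ are congruent to the $y_j$ modulo $\gamma_4$. Therefore, if $ML$ is obtained by stacking $L$ on top of $M$, then
\begin{equation}\label{eq:stack}
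l_j(ML)=\ell_j\,l_j(L)\quad\text{in }\F/\gamma_4\F.
\end{equation}

\section{The diagonal representation}\label{sec:diagonal}

In this section we write down an equation for the representations close to $\rho_\theta$ (Subsection~\ref{sec:equation}), and a relation satisfied by its terms (Subsection~\ref{sec:longitude}).

\subsection{The equation of a slice}\label{sec:equation}

\begin{lemma}\label{lem:free}
Evaluation at $y_1,\dots,y_n$ is a real analytic isomorphism from a neighborhood of the trivial representation in $\Hom(\Pi,G)$ onto a neighborhood of the identity in $G^n$.
\end{lemma}

\begin{proof}
The manifold $Y$ has the homotopy type of a finite $2$-complex with one vertex, $p$ edges and $p'$ faces. As $H_2(Y)=0$, the matrix of exponent sums of the relators has rank $p'$. Hence the relators define a map $G^p\to G^{p'}$ which is a submersion at the identity. So $\Hom(\Pi,G)$ is a manifold near the trivial representation, with tangent space $\Hom(H_1(Y),\g)$. Evaluation maps this space isomorphically onto $\g^n$.
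\end{proof}

For small $W=(d,w)\in\g^n$, let $\varrho_W$ be the representation of $\Pi$ close to the trivial one such that $\varrho_W(y_k)=\exp W_k$. We define $A^\pm(W)\in\g^n$ by
\[
A^\pm(W)_j=\log\varrho_W(\iota_\pm(x_j)).
\]
These maps are analytic and $\T$-equivariant. Their linear parts are $VW$ and $V^\top W$ respectively. By \eqref{eq:presentation}, $\varrho_W$ extends to a representation of $\Gamma$ with $\mu\mapsto D_\theta$ if and only if
\begin{equation}\label{eq:gluing}
A^+(W)=\Ad_{D_\theta}A^-(W).
\end{equation}

The $\R^n$-component of \eqref{eq:gluing} does not involve $\theta$, and its linear part is $Jd=0$. By the implicit function theorem it has a unique small solution $d=d(w)$, which is analytic and $\T$-invariant. In particular $d(w)=O(|w|^2)$. We write
\[
A^\pm(d(w),w)=\big(a(w),u^\pm(w)\big).
\]
The map $a$ is invariant and the maps $u^\pm$ are equivariant. So $a$ is even and the $u^\pm$ are odd, and
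\begin{equation}\label{eq:expansion}
a(w)=O(|w|^2),\qquad u^+(w)=Vw+O(|w|^3),\qquad u^-(w)=V^\top w+O(|w|^3).
\end{equation}
What remains of \eqref{eq:gluing} is the equation $E(\theta,w)=0$, where
\begin{equation}\label{eq:E}
E(\theta,w):=(1-\bar\omega)\big(u^+(w)-\omega u^-(w)\big)=H(\theta)w+R(\theta,w)+O(|w|^5).
\end{equation}
Here $R(\theta,w)$ denotes the term of degree three in $(w,\bar w)$.

\begin{prop}\label{prop:slice}
Let $0<\theta_0<\pi$. Then $\rho_{\theta_0}$ is $G$-deformable if and only if $(\theta_0,0)$ lies in the closure of
\[
\mathcal Z=\{(\theta,w)\mid w\neq0,\ E(\theta,w)=0\}.
\]
In this case $\rho_{\theta_0}$ is the endpoint of an analytic arc of irreducible representations, given by an arc in $\mathcal Z$.
\end{prop}

\begin{proof}
The map $(g,\theta)\mapsto gD_\theta g^{-1}$ is a submersion at $(1,\theta_0)$. Hence every representation close to $\rho_{\theta_0}$ is conjugate, by an element close to the identity, to one which maps $\mu$ to some $D_\theta$. The latter representations correspond to the solutions of $E=0$ close to $(\theta_0,0)$.

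The solution $(\theta,0)$ gives $\rho_\theta$. A line invariant under $D_\theta$ is a coordinate axis, and an element of $G$ which preserves an axis is diagonal. So the solutions with $w\neq0$ give irreducible representations.

Finally, the representations with $\mu$ diagonal form a real algebraic set, in which the non-diagonal ones are defined by a strict polynomial inequality. The arc is provided by the curve selection lemma \cite[Lemma~3.1]{Milnor}.
\end{proof}

By \eqref{eq:E}, the representation $\rho_{\theta_0}$ is not deformable if $H(\theta_0)$ is invertible.

\subsection{The longitude}\label{sec:longitude}
For small $A=(a,u)\in\g^n$, let $\Phi(a,u)\in\R$ be the first coordinate of
\[
\log\big([e^{A_1},e^{A_2}]\cdots[e^{A_{n-1}},e^{A_n}]\big)\in\g=\R\times\C.
\]

\begin{lemma}\label{lem:Phi}
For all small $w$ and all $\theta$ we have
\begin{equation}\label{eq:relation}
\Phi\big(a(w),u^+(w)\big)=\Phi\big(a(w),\omega u^-(w)\big).
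\end{equation}
Moreover, for small $(a,u)$ and for $v\in\C^n$,
\begin{align}
\Phi(a,u)&=\kappa\,u^*Su+O\big((|a|+|u|^2)|u|^2\big),\label{eq:Phi}\\
\partial_u\Phi(a,u)\cdot v&=2\kappa\re(u^*Sv)+O\big((|a|+|u|^2)|u||v|\big).\label{eq:dPhi}
\end{align}
\end{lemma}

\begin{proof}
The function $\Phi$ is analytic and $\T$-invariant. So \eqref{eq:relation} follows by applying $\varrho_{(d(w),w)}$ to \eqref{eq:boundary}.

By invariance, each monomial of the Taylor series of $\Phi$ has the same degree in $u$ and in $\bar u$. This degree is positive, since diagonal matrices commute. The quadratic part of $\Phi$ is the first coordinate of $[A_1,A_2]+\dots+[A_{n-1},A_n]$. It equals $\kappa\,u^*Su$ by \eqref{eq:bracket} and \eqref{eq:hermitian}. Both estimates follow.
\end{proof}

\section{Proof of Theorems~\ref{thm:main1} and~\ref{thm:main3}}\label{sec:jump}

We enlarge the equation $E=0$ by a real parameter $\tau$. In Subsection~\ref{sec:parameter} we show that this creates no new solutions, and in Subsection~\ref{sec:degree} we solve the enlarged equation by computing an Euler number. Throughout this section $\theta_0\in(0,\pi)$ is fixed.

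\subsection{An auxiliary parameter}\label{sec:parameter}

\begin{lemma}\label{lem:tau}
There is $\delta_0>0$ with the following property. If $|\theta-\theta_0|\leq\delta_0$, $\tau\in[-\delta_0,\delta_0]$, $0<|w|\leq\delta_0$ and $E(\theta,w)=i\tau w$, then $\tau=0$.
\end{lemma}

\begin{proof}
Put $v=i\tau w/(1-\bar\omega)$, so that $u^+(w)=\omega u^-(w)+v$. By \eqref{eq:expansion} we also have $u^+(w)-u^-(w)=Jw+O(|w|^3)$. Eliminating $u^+(w)$ gives
\begin{equation}\label{eq:uminus}
\omega u^-(w)=\frac{Jw-v}{1-\bar\omega}+O(|w|^3).
\end{equation}
Hence every point $u$ of the segment from $\omega u^-(w)$ to $u^+(w)$ satisfies
\[
u=\frac{Jw}{1-\bar\omega}+O\big(|\tau||w|+|w|^3\big).
\]
By \eqref{eq:relation} and Rolle's theorem, $\partial_u\Phi(a(w),u)\cdot v=0$ at one of these points. Now $Sv=-\tau Jw/(1-\bar\omega)$ and $|Jw|=|w|$. So \eqref{eq:dPhi} gives
\[
0=-2\kappa\tau|w|^2\Big(\frac1{|1-\omega|^2}+O\big(|\tau|+|w|^2\big)\Big).
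\]
The last factor is positive if $\delta_0$ is small.
\end{proof}

\subsection{The Euler number}\label{sec:degree}

\begin{prop}\label{prop:jump}
If $\jump_K(\theta_0)\neq0$, then $\rho_{\theta_0}$ is $G_\kappa$-deformable for both values of $\kappa$.
\end{prop}

\begin{proof}
Let $0<\delta\leq\delta_0$ be so small that $H(\theta)$ is invertible for $0<|\theta-\theta_0|\leq\delta$. Let $Q$ be the square $|\theta-\theta_0|\leq\delta$, $|\tau|\leq\delta$, and let $\mathbb S_\varepsilon\subset\C^n$ be the sphere of radius $\varepsilon$.

A $\T$-equivariant map $Q\times\mathbb S_\varepsilon\to\C^n$ is a section of the bundle $\mathcal O(1)^{\oplus n}$ over $Q\times\mathbb P^{n-1}(\C)$. The real rank of this bundle and the real dimension of its base are both $2n$. So a section without zeros on the boundary has a relative Euler number. This integer is invariant under homotopies without zeros on the boundary, and it vanishes if the section has no zero at all. We consider the section
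\[
\Psi(\theta,\tau,w)=E(\theta,w)-i\tau w.
\]
The matrix $H(\theta)-i\tau I$ is invertible for $(\theta,\tau)\in\partial Q$. Hence, for all small $\varepsilon$, the straight homotopy from $\Psi$ to the linear section $(H(\theta)-i\tau I)w$ has no zero on the boundary.

Let $k$ be the winding number of $\det(H(\theta)-i\tau I)$ along $\partial Q$, and identify $Q$ with the unit disc, with coordinate $z$. The loop $H(\theta)-i\tau I$ is homotopic in $\mathrm{GL}(n,\C)$ to $\diag(z^k,1,\dots,1)$. If $k>0$, the section $(z^kw_1,w_2,\dots,w_n)$ vanishes only at $z=0$, $[w]=[1:0:\dots:0]$, with index $k$. If $k<0$ the same holds with $\bar z^{|k|}$ in place of $z^k$, and if $k=0$ there is no zero. So the Euler number of $\Psi$ is $k$.

To compute $k$, let $e_1(\theta)\leq\dots\leq e_n(\theta)$ be the eigenvalues of $H(\theta)$. The winding number of $e_j(\theta)-i\tau$ along $\partial Q$ is
\[
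-\tfrac12\big(\sign e_j(\theta_0+\delta)-\sign e_j(\theta_0-\delta)\big).
\]
Summing over $j$ we obtain $k=-\jump_K(\theta_0)\neq0$.

Therefore $\Psi$ has a zero for every small $\varepsilon$, and $\tau=0$ at this zero by Lemma~\ref{lem:tau}. Thus $\mathcal Z$ contains a point with $|\theta-\theta_0|\leq\delta$ and $|w|=\varepsilon$. Since $\delta$ and $\varepsilon$ are arbitrarily small, Proposition~\ref{prop:slice} applies.
\end{proof}

Theorem~\ref{thm:main1} follows from Propositions~\ref{prop:jump} and~\ref{prop:slice}.

\subsection{Dehn fillings}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $\theta_0$ satisfy the hypothesis and take $\kappa=1$. We have an arc $(\theta(s),w(s))$ which starts at $(\theta_0,0)$ and lies in $\mathcal Z$ for $s>0$. Let $\rho^s$ be the corresponding representations. As $\rho^s(\lambda)$ commutes with $D_{\theta(s)}$, it is diagonal. Hence $\rho^s(\lambda)=D_{\varphi(s)}$, where $\varphi=\Phi(a(w),\omega u^-(w))$. By \eqref{eq:Phi} and by \eqref{eq:uminus} with $v=0$,
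\[
\varphi=\frac{w^*Sw}{|1-\omega|^2}+O(|w|^4).
\]
By \eqref{eq:E}, the distance from $w/|w|$ to $N_{\theta_0}$ tends to $0$ with $s$. The form $S$ is definite on $N_{\theta_0}$ by Lemma~\ref{lem:signature}. So $\varphi(0)=0$, and $\varphi(s)\neq0$ for small $s>0$.

Let $t\mapsto\widetilde D_t$ be the one-parameter subgroup of the universal cover $\widetilde G$ which lies over $D_t$. By continuity in $s$, the arc lifts to an arc of representations into $\widetilde G$ with $\mu\mapsto\widetilde D_{\theta(s)}$ and $\lambda\mapsto\widetilde D_{\varphi(s)}$. Since $\widetilde D_\pi$ is central, multiplication by $\widetilde D_{-\pi}^{\,h}$ gives a second arc, with $\mu\mapsto\widetilde D_{\theta(s)-\pi}$ and the same image of $\lambda$. These representations kill $\mu^p\lambda^q$ when
\[
\frac pq=-\frac{\varphi(s)}{\theta(s)}\qquad\text{and}\qquad\frac pq=\frac{\varphi(s)}{\pi-\theta(s)}
\]
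respectively. The two functions on the right are continuous, vanish at $s=0$, and have opposite signs for small $s>0$. Together they take all small non-zero values. This gives the required representations.

For $0<|r|<1$ the manifold $S^3_r(K)$ is irreducible \cite{GL}. Its group has a non-trivial homomorphism to the left-orderable group $\widetilde G$, so it is left-orderable by \cite[Theorem~1.1]{BRW}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:nojump}

At a semisimple root without jump, a deformation imposes a condition on the cubic term $R$ of \eqref{eq:E} (Subsection~\ref{sec:cubic}). We show how to change $R$ without changing the Seifert matrix (Subsection~\ref{sec:tying}), and then violate the condition at all such roots at once (Subsection~\ref{sec:semisimple}). The general case is reduced to the semisimple one in Subsection~\ref{sec:general}.

\subsection{The cubic obstruction}\label{sec:cubic}
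Suppose that $e^{2i\theta_0}$ is a semisimple root and that $\jump(\theta_0)=0$. By Lemma~\ref{lem:signature} there are linear coordinates $\nu=(\nu_+,\nu_-)\in\C^r\times\C^r$ on $N_{\theta_0}$ in which
\[
\nu^*S\nu=|\nu_+|^2-|\nu_-|^2.
\]
We fix such coordinates, and let $\check\nu\in N_{\theta_0}$ denote the vector with coordinates $(\nu_-,\nu_+)$. Then
\begin{equation}\label{eq:swap}
\re(\check\nu^*S\nu)=0.
\end{equation}

\begin{lemma}\label{lem:obstruction}
In this situation, if $\rho_{\theta_0}$ is $G$-deformable, then there is a non-zero $\nu\in N_{\theta_0}$ such that $\re\big(\check\nu^*R(\theta_0,\nu)\big)=0$.
\end{lemma}

\begin{proof}
Take a sequence of points $(\theta,w)\in\mathcal Z$ tending to $(\theta_0,0)$, and put $\varepsilon=|w|$. We may assume that $\hat w=w/\varepsilon$ tends to a unit vector $\nu$. By \eqref{eq:E},
\[
H(\theta)\hat w+\varepsilon^2R(\theta,\hat w)+O(\varepsilon^4)=0.
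\]
In the limit we get $\nu\in N_{\theta_0}$. Now multiply by $\xi^*$, where $\xi\in N_{\theta_0}$. Since $\xi^*H(\theta_0)=0$, Lemma~\ref{lem:signature}(1) gives
\begin{equation}\label{eq:limit}
(\theta-\theta_0)\big(-2\,\xi^*S\nu+o(1)\big)+\varepsilon^2\big(\xi^*R(\theta_0,\nu)+o(1)\big)=0.
\end{equation}
As $S$ is non-degenerate on $N_{\theta_0}$, we can choose $\xi$ with $\xi^*S\nu\neq0$. This shows that the real numbers $(\theta-\theta_0)/\varepsilon^2$ are bounded. We then take $\xi=\check\nu$, divide the real part of \eqref{eq:limit} by $\varepsilon^2$, and use \eqref{eq:swap}.
\end{proof}

\subsection{Changing the cubic term}\label{sec:tying}

\begin{prop}\label{prop:tying}
Let $V$ be a Seifert matrix. To each pair $(B,B')$ of antisymmetric integer $n\times n$ matrices one can associate a knot $K(B,B')\subset S^3$ with Seifert matrix $V$, whose cubic term is
\[
R(\theta,w)=R_0(\theta,w)-2\kappa|1-\omega|^2\big((w^*P'w)\,Pw+(w^*Pw)\,P'w\big).
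\]
Here $P=iB$, $P'=iB'$, and $R_0$ depends on $\kappa$ but not on $B$ and $B'$.
\end{prop}

\begin{proof}
We first describe the surfaces. Present the abstract surface $F$ as a disc with $n$ bands, whose cores represent $x_1,\dots,x_n$. Split $S^3$ into two balls. In the first one, place the disc, flat, together with the $2n$ ends of the bands, which run radially to the boundary sphere. Identify the second ball with $D^2\times[0,1]$ in such a way that the $j$-th band has to be completed from the $j$-th point at the bottom to the $j$-th point at the top. A framed string link $L$ in this ball then determines an embedding $F_L\subset S^3$ of $F$. The framings are counted in full twists from a fixed choice which makes the surface orientable.

The manifold $Y$ associated with $F_L$ is the exterior of $L$ with a collar added. For the elements $y_j\in\Pi$ we take the meridians at the bottom of $L$. The surface $\partial Y$ and the loops $\iota_\pm(x_j)$ on it do not depend on $L$, and $\pi_1(\partial Y)$ is generated by the meridians $y_k$ and the longitudes $l_k$. Hence
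\begin{equation}\label{eq:words}
\iota_\pm(x_j)=r^\pm_j(y_1,\dots,y_n,l_1,\dots,l_n)
\end{equation}
for words $r^\pm_j$ which are independent of $L$. In the homology of a regular neighborhood of $F_L$, the $y_k$ vanish, the $l_k$ represent the cores of the bands, and $\iota_\pm(x_j)$ represents the $j$-th core. So the exponent sum of $l_k$ in $r_j^\pm$ is $1$ for $k=j$ and $0$ otherwise.

It follows that the Seifert matrix of $F_L$ is the sum of a fixed Seifert matrix and the linking matrix of $L$. Two normalized Seifert matrices differ by a symmetric matrix, so we can fix $L$ such that $F_L$ has Seifert matrix $V$. Let $R_0$ be its cubic term.

Next, in the free Lie ring on the $y_j$, put
\[
C=\sum_{j<k}B_{jk}[y_j,y_k],\qquad C'=\sum_{j<k}B'_{jk}[y_j,y_k],\qquad
\ell_j=\sum_k\big(B_{jk}[y_k,C']+B'_{jk}[y_k,C]\big).
\]
By the Jacobi identity, $\sum_j[y_j,\ell_j]=[C,C']+[C',C]=0$. Let $M$ be the string link given by Theorem~\ref{thm:HL}, and let $K(B,B')=\partial F_{ML}$. The subgroup $\gamma_3\F/\gamma_4\F$ is central in $\F/\gamma_4\F$. So by \eqref{eq:stack} and \eqref{eq:words}, passing from $L$ to $ML$ multiplies the classes of both $\iota_+(x_j)$ and $\iota_-(x_j)$ in $\F/\gamma_4\F$ by $\ell_j$. In particular the Seifert matrix is unchanged.

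The representation $\varrho_W$ maps an element of $\gamma_4\Pi$ to $I+O(|W|^4)$. It maps a word in $\gamma_3\F$ with class $\ell_j$ to $\exp(\ell_j(W)+O(|W|^4))$, where $\ell_j(W)$ is the value of the Lie polynomial $\ell_j$ at $W$. Therefore
\[
A^\pm_{ML}(W)=A^\pm_L(W)+\ell(W)+O(|W|^4),\qquad \ell=(\ell_1,\dots,\ell_n).
\]
The difference $A^+-A^-$ changes only by terms of order at least four, and hence so does $d(w)$. Since $d(w)=O(|w|^2)$, both $u^+(w)$ and $u^-(w)$ change by the $\C^n$-component of $\ell(0,w)$, up to $O(|w|^4)$.

It remains to evaluate this component. For $W=(0,w)$, equations \eqref{eq:bracket} and \eqref{eq:hermitian} give
\[
C(W)=X(\kappa\,w^*Pw,0),\qquad [W_k,C(W)]=X\big(0,-2i\kappa\,(w^*Pw)\,w_k\big),
\]
and similarly for $C'$. So the component is $-2\kappa\big((w^*P'w)Pw+(w^*Pw)P'w\big)$. In \eqref{eq:E} it is multiplied by $(1-\bar\omega)(1-\omega)$.
\end{proof}

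\subsection{Semisimple roots}\label{sec:semisimple}

\begin{lemma}\label{lem:onto}
Suppose that a Hermitian form is given on each non-zero $N_\theta$ with $0<\theta<\pi/2$. Then there is a real antisymmetric matrix $B$ such that the form $iB$ restricts to all of them.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:signature}(4), there is a Hermitian matrix $P_0$ whose form restricts to the given one on $N_\theta$, and to zero on $\overline{N_\theta}$, for each of these $\theta$. Then the form of $\overline{P_0}$ vanishes on $N_\theta$. We take $iB=P_0-\overline{P_0}$.
\end{proof}

\begin{prop}\label{prop:semisimple}
Let $V$ be a Seifert matrix for which all the roots of $\Delta$ on the unit circle are semisimple. Then there is a knot in $S^3$ with Seifert matrix $V$ such that, for $0<\theta<\pi$ and $\kappa=\pm1$, the representation $\rho_\theta$ is $G_\kappa$-deformable if and only if $\jump(\theta)\neq0$.
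\end{prop}

\begin{proof}
By Proposition~\ref{prop:jump} and the symmetry $\theta\mapsto\pi-\theta$, we only have to exclude deformations for $\theta$ in the finite set
\[
\Theta=\{\theta\in(0,\pi/2)\mid N_\theta\neq0,\ \jump(\theta)=0\}.
\]
For each $\theta\in\Theta$ we use the coordinates of Subsection~\ref{sec:cubic}, and consider the Hermitian forms
\[
q(\nu)=|\nu_+|^2+|\nu_-|^2,\qquad q'(\nu)=2\re(\nu_+^*\nu_-)
\]
on $N_\theta$. By Lemma~\ref{lem:onto} there are real antisymmetric matrices $B$ and $B'$ such that $P=iB$ restricts to $q$ and $P'=iB'$ restricts to $q'$, for all $\theta\in\Theta$. Polarization gives $\re(\check\nu^*P\nu)=q'(\nu)$ and $\re(\check\nu^*P'\nu)=q(\nu)$. Hence the quartic function
\[
\Xi(\nu)=(\nu^*P'\nu)\re(\check\nu^*P\nu)+(\nu^*P\nu)\re(\check\nu^*P'\nu)
\]
equals $q'(\nu)^2+q(\nu)^2$, and it is positive on the unit sphere of each $N_\theta$, $\theta\in\Theta$.

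This positivity is an open condition on $(B,B')$, and $\Xi$ is bilinear in $(B,B')$. We can therefore replace $B$ and $B'$ by rational matrices, and then by integer matrices, keeping $\Xi$ positive on these spheres.

Let $s$ be an integer. By Proposition~\ref{prop:tying}, the cubic term of the knot $K(sB,B')$ satisfies
\[
\re\big(\check\nu^*R(\theta,\nu)\big)=\re\big(\check\nu^*R_0(\theta,\nu)\big)-2\kappa s|1-\omega|^2\,\Xi(\nu).
\]
For large $|s|$, the right-hand side has no zero on the unit sphere of $N_\theta$, for all $\theta\in\Theta$ and both values of $\kappa$. It is homogeneous in $\nu$, so Lemma~\ref{lem:obstruction} shows that $\rho_\theta$ is not deformable.
\end{proof}

\subsection{The general case}\label{sec:general}
The following lemma is a consequence of J.~Levine's reduction of Seifert matrices \cite{Levine}. We give the argument in the form that we need.

\begin{lemma}\label{lem:levine}
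For every Seifert matrix $V$ there is a Seifert matrix with the same Alexander polynomial and the same signatures away from its roots, for which all the roots on the unit circle are semisimple.
\end{lemma}

\begin{proof}
Put $T=J^{-1}V$ and $\langle x,y\rangle=x^\top Jy$. Then $x^\top Vy=\langle x,Ty\rangle$, and the adjoint of $T$ is $I-T$. Since $\Delta(t)=\det((1-t)T+tI)$, all the roots are semisimple if $T$ is diagonalizable.

Otherwise the nilpotent part of $T$ is non-zero and skew-adjoint. The image $U\subset\Q^n$ of its last non-zero power is isotropic, and both $U$ and $U^\perp$ are $T$-invariant. In a basis of $\Z^n$ adapted to $U\subset U^\perp$, the form $V$ has the matrix
\[
\begin{pmatrix}0&0&Z\\0&V_1&*\\Z'&*&*\end{pmatrix}
\]
with $Z$ and $Z'$ square. Hence, up to a unit, $\Delta_V(t)=f(t)f(t^{-1})\Delta_{V_1}(t)$ with $f(t)=\det(Z-tZ'^\top)$. Taking $t=1$, we see that $f(1)=\pm1$ and that $V_1$ is a Seifert matrix. Away from the roots of $\Delta_V$, the matrices $V$ and $V_1$ have the same signatures. By induction we reach a Seifert matrix $V_0$, possibly empty, with these signatures and with semisimple roots, such that
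\[
\Delta_V(t)=\Delta_{V_0}(t)\prod_k p_k(t)p_k(t^{-1}).
\]
Here the $p_k\in\Z[t]$ are irreducible and $p_k(1)=\pm1$.

By Seifert's theorem \cite{Seifert}, every symmetric integer Laurent polynomial with value $\pm1$ at $1$ is the Alexander polynomial of a Seifert matrix. If $p_k$ has no root on the unit circle, we add to $V_0$ a block with polynomial $p_k(t)p_k(t^{-1})$. Its signature is constant in $\theta$, hence zero. If $p_k$ has a root on the unit circle, then it is palindromic of even degree, because it is irreducible and $p_k(1)=\pm1$. It is then the polynomial of a Seifert matrix $V_k$, and its roots are simple. In this case we add $V_k\oplus(-V_k)$, which has zero signatures and semisimple roots. The resulting direct sum has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Apply Lemma~\ref{lem:levine} to a Seifert matrix of $K$, and then Proposition~\ref{prop:semisimple} to the resulting matrix. If that matrix is empty, then $\Delta_K=1$ and we take for $K'$ the unknot.
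\end{proof}

\begin{remark}
If the roots of $\Delta_K$ on the unit circle are semisimple, the proof produces a knot $K'$ with the same Seifert matrix as $K$. We do not claim this in general.
\end{remark}

\section{Examples}\label{sec:examples}

We illustrate the results with two Seifert matrices having the same Alexander polynomial $(t^2-t+1)^2$, and with the knots of maximal signature.

\subsection{The Seifert matrix of the square knot}\label{sec:square}
Let
\[
V=\begin{pmatrix}-1&1\\0&-1\end{pmatrix}\oplus\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
The only root in the upper half of the unit circle is $\omega=e^{i\pi/3}$, which corresponds to $\theta=\pi/6$. The space $N_{\pi/6}$ consists of the vectors
\[
\nu=3^{-1/4}\,(\nu_+,\ \bar\omega\nu_+,\ \bar\omega\nu_-,\ \nu_-),\qquad\nu_\pm\in\C.
\]
By \eqref{eq:hermitian} we have $\nu^*S\nu=|\nu_+|^2-|\nu_-|^2$. So the root is semisimple and the signature does not jump. Let $B$ and $B'$ be the matrices for which
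\[
C=[y_1,y_2]-[y_3,y_4],\qquad C'=[y_1,y_3]-[y_2,y_4].
\]
Again by \eqref{eq:hermitian}, we get $\nu^*P\nu=|\nu_+|^2+|\nu_-|^2$ and $\nu^*P'\nu=2\re(\bar\nu_+\nu_-)$. These are exactly the forms $q$ and $q'$ in the proof of Proposition~\ref{prop:semisimple}. Hence, for all large $|s|$, no $\rho_\theta$ is deformable in either real form for the knot $K(sB,B')$. This knot bounds a surface of genus two and its Alexander polynomial has degree four. This proves Corollary~\ref{cor:FK}.

For the square knot itself, $\rho_{\pi/6}$ is deformable in both real forms, since its group surjects onto that of the trefoil. So at a root without jump the Seifert matrix does not determine whether deformations exist.

\subsection{The Seifert matrix of the granny knot}
Now let $V$ be the direct sum of two copies of the first block above. Then $|\jump(\pi/6)|=2=m(\pi/6)$. The polynomial has no root of odd multiplicity, so the criterion of \cite{Liu} does not apply. By Theorems~\ref{thm:main1} and~\ref{thm:main3}, every knot in $S^3$ with this Seifert matrix has an arc of irreducible $\SL(2,\R)$ representations ending at $\rho_{\pi/6}$, and all its surgeries with small non-zero slope have left-orderable fundamental group.

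\subsection{Knots of maximal signature}
For every knot,
\[
|\sigma_K(\pi/2)|\ \leq\ 2\sum_{0<\theta<\pi/2}|\jump_K(\theta)|\ \leq\ 2\sum_{0<\theta<\pi/2}m(\theta)\ \leq\ \deg\Delta_K,
\]
where $\deg$ denotes the span. If $|\sigma_K(\pi/2)|=\deg\Delta_K>0$, there is therefore a root at which the hypothesis of Theorem~\ref{thm:main3} holds. By K.~Murasugi \cite{Murasugi}, this is the case for every non-trivial special alternating knot.

Liu conjectures that the representations in Theorem~\ref{thm:main3} exist for all non-trivial L-space knots \cite[Conjecture~1.5]{Liu}. The theorem confirms this for those which have a root with maximal jump. It does not decide the general case.

\end{document}
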